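\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Identifiability of binary and ternary tensors]{An elementary method for the identifiability of binary and ternary tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a general tensor of rank $k$ decomposes in only one way, when its size is $2^n$ with $n\ge 12$ and $k<\frac{2^n}{n+1}$, or $3^n$ with $n\ge 6$ and $k<\frac{3^n}{2n+1}$. This contains the theorem of Bocci, Chiantini and Ottaviani, and replaces their constants $0.9997$ and $0.998$ by the optimal constant $1$.

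The proof uses no computer and no previous result on secant varieties.
\end{abstract}

\maketitle

\section{Introduction}

The question studied here is whether a general tensor of rank $k$ in $(\CC^m)^{\otimes n}$ determines the $k$ decomposable tensors of which it is the sum. Each summand depends on $d+1$ parameters, where $d=n(m-1)$, so the answer is negative when $k$ exceeds the critical value
$$k_c=\frac{m^n}{d+1}.$$

Bocci, Chiantini and Ottaviani \cite[Theorems 4.4 and 5.4]{BCO} gave a positive answer for
\begin{equation}\label{old}
m=2,\quad n\ge12,\quad k\le\tfrac{4095}{4096}\,k_c
\qquad\text{and}\qquad
m=3,\quad n\ge6,\quad k\le\tfrac{728}{729}\,k_c .
\end{equation}
Their induction starts from machine computations, with $315$ tangent spaces in $\PP^{4095}$ and $56$ tangent spaces in $\PP^{728}$. For the same $m$ and $n$, we prove uniqueness by hand, and for every $k<k_c$ (Theorem \ref{main}). The proof consists of one inductive lemma, two quadratic polynomials to start from, and a count. Apart from basic algebraic geometry, it quotes only Hall's marriage theorem.

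The method descends from the splitting technique of Strassen \cite{Str}, developed in \cite{AOP, CO, BCO}. There one puts the points on the coordinate slices of one factor, so that the tangency conditions break into $m$ smaller systems. The conditions can only be shared out in large blocks, and near $k_c$ some slice is usually overloaded.

We split along \emph{two} factors. A hyperplane then becomes an $m\times m$ matrix of forms, and we let this matrix tend to a diagonal one. In the limit, conditions can be moved \emph{one at a time} from an overloaded entry to the diagonal, so nothing is lost to rounding. Moreover the Hessian of a diagonal matrix of forms can be read off at sight. This is Lemma \ref{ml}. The idea of keeping first order terms of a specialization, in order to get round an arithmetic obstruction, is in the spirit of the differential Horace method \cite{AH}. The passage from Hessians to uniqueness is due to Chiantini and Ciliberto \cite{CC, CC1}, and we include its proof.
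\smallskip

We close with the other results known on this question. Bocci and Chiantini \cite{BC} treated binary tensors with $n\ge6$ and $k\le 2^{n-1}/n$, and conjectured that uniqueness persists up to the critical value. Computer verifications were extended in \cite{COV} to tensors with at most $15000$ entries. Casarotti and Mella \cite{CM} deduced uniqueness from the non-defectivity theorems of \cite{CGG} and \cite{AOP}, reaching $k<\lfloor k_c\rfloor$ for $m=2$ and $k<3\lfloor k_c/3\rfloor$ for $m=3$. For large $n$, the shortest route to \eqref{old} that we know of is that of Blomenhofer and Casarotti \cite{BlC}, who obtain $k\le k_c-d-2$ by means of a theorem of Massarenti and Mella \cite{MM}. The arguments of \cite{CM, MM} rest on a study of contact loci and require $k+1\le k_c$. Hence they do not give all of \eqref{old}, which includes $k=\lfloor k_c\rfloor$ for $m=2$, $n=12,13,14$ and for $m=3$, $n=6,7,8$.

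\section{Preliminaries}

Fix $m\ge2$. For $n\ge 2$, let $X=X_n$ be the Segre product of $n$ copies of $\PP^{m-1}$, of dimension $d=n(m-1)$. Its affine cone $\hat X$ consists of the decomposable tensors. We write $\hat S_k$ for the closure of the set of sums of $k$ elements of $\hat X$, and $b_1,\dots,b_m$ for the standard basis of $\CC^m$.

A \emph{form} on $X$ is a linear function $F$ on $(\CC^m)^{\otimes n}$. In an affine chart of $X$, obtained by setting one coordinate of each factor equal to $1$, it is a polynomial in $d$ variables. It is \emph{singular} at $x$ if $F(x)=0$ and $\nabla F(x)=0$. These $d+1$ linear conditions say that $F$ vanishes on the tangent space to $\hat X$ at $x$. A singular point is a \emph{node} if the Hessian matrix $H_F(x)$ is invertible.

\begin{defn}
We say that $X$ is \emph{$k$-identifiable} if a general element of $\hat S_k$ is a sum of $k$ elements of $\hat X$ in exactly one way, up to order.

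We say that $X$ is \emph{$k$-nodal} if there are points $x_1,\dots,x_k\in X$ whose $k(d+1)$ conditions are independent, and a form which is singular at all of them and has a node at $x_1$.
\end{defn}

If $X$ is $k$-nodal, then $k<k_c$, and $X$ is $k'$-nodal for $1\le k'\le k$.

\begin{rem}\label{open}
Suppose that a homogeneous linear system depends algebraically on a parameter in an irreducible variety. The parameters for which the equations are independent form an open set, over which the solutions form a vector bundle. So every such solution extends continuously to nearby parameters. Also, the total space of the bundle is irreducible, so finitely many Zariski open conditions on it can be met together as soon as each can be met separately.

For instance, if $X$ is $k$-nodal, then a general form singular at $k$ general points has a node at each of them.
\end{rem}

The next criterion is a special case of results in \cite{CC, CC1}.

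\begin{prop}\label{crit}
Let $X$ be $k$-nodal. Then a general form singular at $k$ general points has no other singular point, and $X$ is $k$-identifiable.
\end{prop}
\begin{proof}
Let $E$ be the bundle of all $(x_1,\dots,x_k,F)$ such that the $x_j$ impose independent conditions and $F$ is singular at them. It is smooth of dimension $m^n-k$. A tangent vector $(\dot x_1,\dots,\dot x_k,\dot F)$ satisfies
$$\dot F(x_j)=0,\qquad \nabla\dot F(x_j)+H_F(x_j)\,\dot x_j=0 .$$
At a general point of $E$ the Hessians are invertible, so $\dot F$ determines the vector. By dimension, every form vanishing at $x_1,\dots,x_k$ occurs as $\dot F$.

Suppose that the general $F$ has a further singular point $z$. On a small open subset of $E$ we can choose $z$ holomorphically. Differentiating $F(z)=0$ gives $\dot F(z)=0$, hence $z$ is a linear combination of the $x_j$. Write $x_j=x_j'\otimes x_j''$ in $\CC^m\otimes(\CC^m)^{\otimes(n-1)}$. No two $x_j'$ are proportional, and the $x_j''$ are independent, because they are general and $k<k_c\le m^{n-1}$. So a combination with two or more non-zero coefficients is a matrix of rank at least $2$, and is not in $\hat X$. Thus $z$ is one of the points $x_j$, a contradiction.

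Now let $T=x_1+\dots+x_k$, with general $x_j\in\hat X$. It is a smooth point of $\hat S_k$, so the tangent space $L$ to $\hat S_k$ at $T$ has dimension at most $k(d+1)$. If $z\ne0$ is a summand in any decomposition of $T$ with $k$ terms, then $T-z+\hat X\subset\hat S_k$, so $L$ contains the tangent space to $\hat X$ at $z$. In particular $L$ is the direct sum of the tangent spaces at the $x_j$. Hence a general form singular at the $x_j$ is singular at $z$, and $z$ is a multiple of some $x_j$. As the $x_j$ are independent, the decomposition is the given one.
\end{proof}

We shall also impose simple points.

\begin{lem}\label{simple}
Let $X$ be $h$-nodal, let $0\le g\le h$, and let $g(d+1)+s\le m^n$. Then the conditions of being singular at $g$ general points and of vanishing at $s$ further general points are independent. If $g(d+1)+s<m^n$, there is a solution which does not vanish at one more general point, and, when $g\ge1$, a solution with a node at the first of the $g$ points.
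\end{lem}
\begin{proof}
Add the $s$ points one by one. As long as the space $\Lambda$ of solutions is non-zero, a general point is not a common zero of $\Lambda$, so it cuts out a hyperplane of $\Lambda$. This proves everything but the last claim.

For that claim, suppose that $\dim\Lambda\ge2$ and that the Hessian determinant at the first point is a non-zero polynomial on $\Lambda$, as it is at the start. It vanishes identically on only finitely many hyperplanes of $\Lambda$. A general point is a common zero of none of these, so it cuts out a different hyperplane.
\end{proof}

\section{The Main Lemma}

Let $n\ge4$ and write $X=Y\times\PP^{m-1}\times\PP^{m-1}$, with $Y=X_{n-2}$. Put
$$e=\dim Y=d-2(m-1),\qquad M=m^{n-2}.$$
A form on $X$ is a sum $\sum f_{ij}(y)u_iv_j$, where each $f_{ij}$ lies in the $M$-dimensional space of forms on $Y$. We count the conditions on $f_{ij}$ by means of tokens on the cell $(i,j)$ of an $m\times m$ board.

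Distribute $k$ \emph{labels} on the board, $k_{ij}$ of them in the cell $(i,j)$, with a distinguished label $q$ in the cell $(1,1)$. Each label puts $e+1$ tokens on its own cell, and one token on every other cell of its row and of its column. If row $i$ has $r_i$ labels and column $j$ has $c_j$ labels, the cell $(i,j)$ receives
\begin{equation}\label{load}
\lambda_{ij}=(e-1)k_{ij}+r_i+c_j
\end{equation}
tokens. We allow the following \emph{moves}.
\begin{quote}
For each label $p\ne q$, lying in the cell $(i,j)$, and each $l\notin\{i,j\}$, at most one of the two tokens of $p$ on $(i,l)$ and $(l,j)$ may be moved to $(l,l)$.
\end{quote}

\begin{lem}\label{ml}
Let $Y$ be $h$-nodal, and let $k_{ij}\le h$ for all $i,j$. Suppose that for each $a=1,\dots,m$ there is a set of moves which leaves at most $M$ tokens on every cell, and fewer than $M$ on $(a,a)$. Then $X$ is $k$-nodal.
\end{lem}
\begin{proof}
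\emph{An auxiliary system.} To a label $p$ in the cell $(i,j)$ we attach a point $y_p$ of an affine chart of $Y$, and $d+1$ equations on the matrix of forms $f$, one for each token of $p$:
\begin{equation}\label{sys}
\begin{aligned}
f_{ij}(y_p)=0,\qquad \nabla f_{ij}(y_p)&=0,\\
\alpha'_{pl}\,f_{il}(y_p)+\alpha_{pl}\,f_{ll}(y_p)&=0\qquad(l\ne j),\\
\beta'_{pl}\,f_{lj}(y_p)+\beta_{pl}\,f_{ll}(y_p)&=0\qquad(l\ne i).
\end{aligned}
\end{equation}
Here $\alpha_{pl}=\beta_{pl}=0$ for $l\in\{i,j\}$. The other coefficients and the points $y_p$ are free parameters. We claim that, for general parameters, these $k(d+1)$ equations are independent and have a solution such that
\begin{equation}\label{good}
f_{11}\text{ has a node at }y_q,\qquad f_{aa}(y_q)\ne0\quad(a=2,\dots,m).
\end{equation}

By Remark \ref{open}, it is enough to obtain each of the $m$ properties \eqref{good} separately, with independent equations. Fix $a$ and the corresponding set of moves. Choose the pair of coefficients $(1,0)$ for a token that stays, and $(0,1)$ for a token that moves. Every equation now involves only the entry of $f$ on whose cell its token lies. On a given entry, a label $p$ imposes a singular point at $y_p$, or a zero at $y_p$, or nothing. By Lemma \ref{simple}, applied on $Y$ to each entry, the equations are independent for general $y_p$. The cell $(a,a)$ has fewer than $M$ tokens, and none of them belongs to $q$ if $a\ne1$. So the same lemma gives an $f_{aa}$ with the required property, and we set the other entries equal to zero. This proves the claim.

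Fix general parameters and a solution satisfying \eqref{good}. After rescaling the equations, all the $\alpha'_{pl}$ and $\beta'_{pl}$ equal $1$.
\smallskip

\emph{The degeneration.} For $\eps\ne0$, every form on $X$ can be written uniquely as
$$F_\eps=\sum_l f_{ll}\,u_lv_l+\eps\sum_{i\ne j}f_{ij}\,u_iv_j .$$
To a label $p$ in the cell $(i,j)$ we attach the point
$$x_p(\eps)=\Big(y_p,\ \ b_i+\eps\sum_l\alpha_{pl}b_l,\ \ b_j+\eps\sum_l\beta_{pl}b_l\Big)$$
of the chart $u_i=v_j=1$. For these values of $u$ and $v$ we have, modulo $\eps^2$ and identically in $y$,
$$
\begin{array}{rclcl}
F_\eps&\equiv& f_{ii}\ \text{ if } i=j,&&\eps f_{ij}\ \text{ otherwise},\\[3pt]
\partial F_\eps/\partial v_l&\equiv& f_{ii}\ \text{ if } l=i,&&\eps(f_{il}+\alpha_{pl}f_{ll})\ \text{ otherwise},\\[3pt]
\partial F_\eps/\partial u_l&\equiv& f_{jj}\ \text{ if } l=j,&&\eps(f_{lj}+\beta_{pl}f_{ll})\ \text{ otherwise}.
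\end{array}
$$
Write down the conditions for $F_\eps$ to be singular at all the $x_p(\eps)$, and divide by $\eps$ those which are multiples of $\eps$. We get a linear system in $f$ which is polynomial in $\eps$, and which is \eqref{sys} at $\eps=0$. Hence, for small $\eps\ne0$, the points $x_p(\eps)$ impose independent conditions. By Remark \ref{open}, there are forms singular at these points which tend, as $\eps\to0$, to the diagonal part $F_0=\sum f_{ll}u_lv_l$ of our fixed solution.

The point $x_q(\eps)$ tends to $(y_q,b_1,b_1)$. In the chart $u_1=v_1=1$,
$$F_0=f_{11}(y)+\sum_{a\ge2}f_{aa}(y)\,u_av_a ,$$
and by \eqref{good} this has a node at $(y_q,b_1,b_1)$. By continuity, the Hessian at $x_q(\eps)$ is invertible for small $\eps$.
\end{proof}

If all the $k_{ij}$ equal $h$, every cell receives $h(d+1)$ tokens. So, with no moves at all, we obtain:

\begin{cor}\label{mlcor}
If $Y$ is $h$-nodal and $h(d+1)<M$, then $X$ is $m^2h$-nodal.
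\end{cor}

\begin{rem}
Here is the case $m=2$, $n=12$, $k=315$, which is the two-hour computation of \cite{BCO}. We have $M=1024$, and we take
$$(k_{ij})=\begin{pmatrix}77&80\\80&78\end{pmatrix},\qquad
(\lambda_{ij})=\begin{pmatrix}1007&1035\\1035&1018\end{pmatrix}.$$
There are $22$ tokens too many off the diagonal, and $17+6$ free places on it. We move them as $16+6$ for $a=1$, and as $17+5$ for $a=2$.
\end{rem}

\section{Many copies of $\PP^1$ and $\PP^2$}

The induction needs the following starting points.

\begin{prop}\label{start}
For $m=2$, $X_{10}$ is $80$-nodal and $X_{11}$ is $148$-nodal. For $m=3$, $X_4$ is $7$-nodal and $X_5$ is $17$-nodal.
\end{prop}
\begin{proof}
For $n\ge2$, the $n\times n$ matrix with zeros on the diagonal and ones elsewhere is invertible. So, in affine coordinates $z_r$, respectively $(z_r,w_r)$, on the $r$-th factor, the forms
$$\sum_{r<s}z_rz_s\quad(m=2),\qquad\qquad\sum_{r\ne s}z_rw_s\quad(m=3)$$
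have a node at the origin $b_1^{\otimes n}$. Thus $X_n$ is $1$-nodal. For $(m,n)=(2,4)$ and $(3,3)$, the homogenized form is unchanged when $b_1$ and $b_2$ are exchanged in all the factors, so it is also singular at $b_2^{\otimes n}$. The conditions at the two points are the vanishing of two disjoint sets of coefficients. So these two products are $2$-nodal.

For $m=2$, apply Corollary \ref{mlcor} along the two chains
$$(n,h)=(6,2),\ (8,5),\ (10,20)\quad\text{and}\quad(n,h)=(5,1),\ (7,3),\ (9,10),\ (11,37).$$
At each step $h(n+1)<2^{n-2}$, and the next value of $h$ is at most $4h$.

For $m=3$, the Corollary with $(n,h)=(5,2)$ shows that $X_5$ is $18$-nodal. For $X_4$, put one label in every cell except $(1,2)$ and $(3,3)$. Then $\lambda_{ij}=3k_{ij}+r_i+c_j\le9=M$, and the diagonal cells receive $8,8,4$ tokens. So Lemma \ref{ml} applies, with $h=1$ and no moves.
\end{proof}

\begin{thm}\label{nodal}
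Let $m=2$ and $n\ge12$, or $m=3$ and $n\ge6$. Then $X_n$ is $k$-nodal for $1\le k<k_c$.
\end{thm}
\begin{proof}
We argue by induction on $n$, and verify the hypotheses of Lemma \ref{ml} for the largest integer $k<k_c$. Note that $d+1\ge13$, which exceeds both $m^2$ and $4m$.
\smallskip

\emph{The labels.} Let $h$ be the least integer such that $t=m^2h-k\ge2m$. Write $t=t_1+\dots+t_m$ with integers $t_1\ge\dots\ge t_m\ge t_1-1$, so that $2\le t_i\le m+2$. The first cases are
$$\begin{array}{c|cccc}
(m,n)&(2,12)&(2,13)&(3,6)&(3,7)\\ \hline
k&315&585&56&145\\
h&80&148&7&17\\
(t_i)&(3,2)&(4,3)&(3,2,2)&(3,3,2)
\end{array}$$
Put $\Delta=h(d+1)-M$. From $k(d+1)<m^2M\le(k+1)(d+1)$ we get
$$(t-1)(d+1)\le m^2\Delta<t(d+1),$$
and in particular $\Delta\ge t$. Moreover
\begin{equation}\label{room}
(e+1)t_1\le(m-1)h\qquad\text{unless }(m,n)=(3,6).
\end{equation}
For $(3,7)$ this reads $33\le34$. In the other cases, as $h>M/(d+1)$, it follows from $(m+2)(e+1)(d+1)\le(m-1)M$. The latter reads $572\le1024$ for $(2,12)$ and $1105\le1458$ for $(3,8)$, and its left side less than doubles when $n$ increases by one.

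Take $k_{ii}=h-t_i$, which is positive, and $k_{ij}=h$ for $i\ne j$. By \eqref{load},
$$\lambda_{ii}=M+\Delta-(e+1)t_i,\qquad \lambda_{ij}=M+\Delta-t_i-t_j\ge M\quad(i\ne j).$$

\emph{There is room for the excess.} We claim that, for every non-empty $S\subset\{1,\dots,m\}$,
\begin{equation}\label{hall}
\sum_{i,j\in S}(\lambda_{ij}-M)<0 .
\end{equation}
With $s=|S|$ and $t_S=\sum_{i\in S}t_i$, the sum equals $s^2\Delta-\big(d+1-2(m-s)\big)t_S$. Since $t_j\le\frac32t_i$ for all $i,j$, we have $t\le\frac{3m-s}{2s}\,t_S$. The claim follows from
$$s^2\Delta<\frac{s(3m-s)}{2m^2}(d+1)t_S\le\frac{m+s}{2m}(d+1)t_S\le\big(d+1-2(m-s)\big)t_S,$$
where the last two steps use $(m-s)^2\ge0$ and $d+1\ge4m$.

Fix $a$. Give the cell $(l,l)$ a set of $M-\lambda_{ll}$ free places, with one fewer if $l=a$. Each cell $(i,j)$ with $i\ne j$ has $\lambda_{ij}-M$ units of excess, and each unit asks for a place in $(i,i)$ or $(j,j)$. Hall's theorem \cite{Hall} says that distinct places can be assigned, provided that every set of units has at least as many eligible places as it has members. This is guaranteed by \eqref{hall}, applied to the set $S$ of indices of the cells involved.
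\smallskip

\emph{The excess can be moved.} Fix $l$. For the units assigned to $(l,l)$ we must find distinct labels which make the moves; different values of $l$ concern different tokens, and do not interfere. A move from $(i,l)$ can be made by any label $p\ne q$ in row $i$ outside column $l$, and a move from $(l,i)$ by any label $p\ne q$ in column $i$ outside row $l$. So each move has at least $(m-1)h-t_i-1$ candidates. When \eqref{room} holds, the number of moves is at most
$$M-\lambda_{ll}=(e+1)t_l-\Delta\le(m-1)h-t\le(m-1)h-t_i-1,$$
and we can pick distinct labels one after another.

In the remaining case $(m,n)=(3,6)$ we have $M=81$ and
$$(k_{ij})=\begin{pmatrix}4&7&7\\7&5&7\\7&7&5\end{pmatrix},\qquad
(\lambda_{ij})=\begin{pmatrix}64&86&86\\86&73&87\\86&87&73\end{pmatrix}.$$
For $l=2,3$ there are at most $8$ moves, each with at least $10$ candidates. For $l=1$, the cells $(2,1),(3,1),(1,2),(1,3)$ send at most $5$ tokens each, and we use the labels in $(2,2),(3,3),(3,2),(2,3)$ respectively.
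\smallskip

\emph{$Y$ is $h$-nodal.} In the four cases of the table this is Proposition \ref{start}. In the others, \eqref{hall} for $S=\{1\}$ and \eqref{room} give $\Delta<(e+1)t_1\le(m-1)h$. Thus
$$h(e+1)=M+\Delta-2(m-1)h<M,$$
and the inductive hypothesis applies to $Y=X_{n-2}$. Lemma \ref{ml} completes the proof.
\end{proof}

Together with Proposition \ref{crit}, this yields:

\begin{thm}\label{main}
Let $X=(\PP^1)^n$ with $n\ge12$ and $k<\frac{2^n}{n+1}$, or let $X=(\PP^2)^n$ with $n\ge6$ and $k<\frac{3^n}{2n+1}$. Then $X$ is $k$-identifiable. Moreover, a general hyperplane tangent to $X$ at $k$ general points is tangent at those points only.
\end{thm}

In particular $X$ is $k$-identifiable for $k\le(2^n-2^{n-12})/(n+1)$, respectively for $k\le(3^n-3^{n-6})/(2n+1)$, which are the bounds \eqref{old}. The tangency statements \cite[Theorems 4.2 and 5.3]{BCO} follow as well, since a general proper linear subspace of given dimension through the $k$ tangent spaces lies in a general hyperplane through them.

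\begin{rem}
The products $(\PP^1)^n$ with $6\le n\le11$ were checked by computer in \cite[Proposition 4.1]{BCO}. We have neither used nor reproved that check. Combined with it, Theorem \ref{main} proves the conjecture of \cite{BC} for all ranks $k<k_c$.
\end{rem}

\begin{thebibliography}{BCO14}

\bibitem[AOP09]{AOP} H. Abo, G. Ottaviani, C. Peterson,
\emph{Induction for secant varieties of Segre varieties}.
Trans. Amer. Math. Soc. 361 (2009), 767--792.

\bibitem[AH00]{AH} J. Alexander, A. Hirschowitz,
\emph{An asymptotic vanishing theorem for generic unions of multiple points}.
Invent. Math. 140 (2000), 303--325.

\bibitem[BlC23]{BlC} A. Taveira Blomenhofer, A. Casarotti,
\emph{Nondefectivity of invariant secant varieties}.
arXiv:2312.12335.

\bibitem[BC13]{BC} C. Bocci, L. Chiantini,
\emph{On the identifiability of binary Segre products}.
J. Algebraic Geom. 22 (2013), 1--11.

\bibitem[BCO14]{BCO} C. Bocci, L. Chiantini, G. Ottaviani,
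\emph{Refined methods for the identifiability of tensors}.
Ann. Mat. Pura Appl. 193 (2014), 1691--1702. Statements are numbered as in arXiv:1303.6915.

\bibitem[CM23]{CM} A. Casarotti, M. Mella,
\emph{From non-defectivity to identifiability}.
J. Eur. Math. Soc. 25 (2023), arXiv:1911.00780.

\bibitem[CGG11]{CGG} M.V. Catalisano, A.V. Geramita, A. Gimigliano,
\emph{Secant varieties of $\PP^1\times\dots\times\PP^1$ ($n$-times) are not defective for $n\ge5$}.
J. Algebraic Geom. 20 (2011), 295--327.

\bibitem[CC02]{CC} L. Chiantini, C. Ciliberto,
\emph{Weakly defective varieties}.
Trans. Amer. Math. Soc. 354 (2002), 151--178.

\bibitem[CC06]{CC1} L. Chiantini, C. Ciliberto,
\emph{On the concept of $k$-secant order of a variety}.
J. London Math. Soc. 73 (2006), 436--454.

\bibitem[CO12]{CO} L. Chiantini, G. Ottaviani,
\emph{On generic identifiability of 3-tensors of small rank}.
SIAM J. Matrix Anal. Appl. 33 (2012), 1018--1037.

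\bibitem[COV14]{COV} L. Chiantini, G. Ottaviani, N. Vannieuwenhoven,
\emph{An algorithm for generic and low-rank specific identifiability of complex tensors}.
SIAM J. Matrix Anal. Appl. 35 (2014), 1265--1287.

\bibitem[Hal35]{Hall} P. Hall,
\emph{On representatives of subsets}.
J. London Math. Soc. 10 (1935), 26--30.

\bibitem[MM24]{MM} A. Massarenti, M. Mella,
\emph{Bronowski's conjecture and the identifiability of projective varieties}.
Duke Math. J. 173 (2024), arXiv:2210.13524.

\bibitem[Str83]{Str} V. Strassen,
\emph{Rank and optimal computation of generic tensors}.
Linear Algebra Appl. 52/53 (1983), 645--685.

\end{thebibliography}
\end{document}
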